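\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\dd}{\underline{d}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Decompositions into quasi-BPS categories]
{A short proof of the semiorthogonal decompositions into quasi-BPS categories}
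\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\u adurariu and Toda decomposed the categories of matrix factorizations on
moduli of framed and unframed representations of a symmetric quiver with
potential into Hall products of quasi-BPS categories. We derive both
decompositions from one lemma on Koszul complexes, the closest point projection
to a polytope, and Serre vanishing. The proof uses no window theorem, no
Kempf--Ness stratification, and no Kn\"orrer periodicity. It applies to every
symmetric quiver and requires no genericity of the parameters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The cohomological Hall algebra of a symmetric quiver with potential is governed
by BPS cohomology, through the PBW theorem of Davison--Meinhardt \cite{DM}. The
DT/BPS wall-crossing formula plays the same role for moduli spaces of framed
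representations. P\u adurariu--Toda \cite{PT} lifted these two statements to
semiorthogonal decompositions whose summands are products of
\textit{quasi-BPS categories}. We give a short and direct proof of both.

\subsection{Semiorthogonal decompositions}
Let $(Q,W)$ be a symmetric quiver with potential, and let $\X(d)$ be the stack
of representations of $Q$ of dimension $d$. For a Weyl-invariant real weight
$\delta$ and for $\bullet\in\{\emptyset,\mathrm{gr}\}$, there is an ungraded or
graded quasi-BPS category
\[\mathbb{S}^\bullet(d;\delta)\subset \MF^\bullet(\X(d),\Tr W).\]
Write $\dd$ for the total dimension and $\tau_d$ for the weight with all
coordinates equal to $1/\dd$. A partition $(d_i)_{i=1}^k$ of $d$ splits $\delta$
into components $\delta_i$ and determines half-integral weights $\theta_i$, see
\eqref{theta}.

\begin{thm}\emph{(Theorems \ref{thm:unframed} and \ref{thm:MF})}\label{intro1}
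The categorical Hall products induce a semiorthogonal decomposition
\[\MF^\bullet(\X(d),\Tr W)=\left\langle \bigotimes_{i=1}^k
\mathbb{S}^\bullet(d_i;\theta_i+\delta_i+v_i\tau_{d_i}) :
\frac{v_1}{\dd_1}<\cdots<\frac{v_k}{\dd_k}\right\rangle.\]
Here $(d_i)_{i=1}^k$ runs through the partitions of $d$, and $v_i$ through the
real numbers for which the coordinates of $\theta_i+\delta_i+v_i\tau_{d_i}$ add
up to an integer.
\end{thm}

Let $\X^{\alpha f}(d)^{\mathrm{ss}}$ be the smooth variety of representations
equipped with $\alpha\geq1$ vectors at each vertex which together generate the
representation.

\begin{thm}\emph{(Theorems \ref{thm:framed} and \ref{thm:MF})}\label{intro2}
Let $\mu\in\R$. The summands in Theorem~\ref{intro1} with
\[\mu\leq\frac{v_1}{\dd_1}<\cdots<\frac{v_k}{\dd_k}<\mu+\alpha\]
embed by pull-back in $\MF^\bullet(\X^{\alpha f}(d)^{\mathrm{ss}},\Tr W)$, and
they form a semiorthogonal decomposition of this category.
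\end{thm}

In both theorems the summands are listed by increasing $\sum v_i$, and then by
decreasing $\sum v_i^2/\dd_i$. Ties may be broken arbitrarily.

These statements contain the decompositions of
\cite[Subsections 1.3 and 4.1]{PT}, with the same summands and functors, see
also Corollary~\ref{cor:even}. In particular they contain the framed
decomposition \cite[Theorem 4.1]{PT}, which is the principal one there. In
loc.~cit., the numbers of loops at the vertices have the same parity and
$(\delta,\mu)$ satisfies a genericity condition; neither assumption is needed
here. The order in loc.~cit. involves an auxiliary choice, and only its
existence is asserted \cite[Subsection 4.9]{PT}. The results of \cite{PT} on
wall-crossing equivalences, supports, and reduced categories are not discussed
in this paper.

\subsection{Relation to earlier work}
Decompositions of this type go back to \v{S}penko--Van den Bergh
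\cite{SVdB,SVdB2}, and so does the method of reducing weights by Koszul
complexes and Bott's theorem. They were developed for Hall algebras by
P\u adurariu \cite{P}. For framed loop quivers, Lunts--\v{S}penko--Van den Bergh
\cite{LSV} found a tilting bundle and the coarser decomposition by $\sum v_i$.
The case of the three loop quiver in Theorem~\ref{intro2} is in \cite{PT0}.

The proof in \cite{PT} has three parts.
\begin{enumerate}
\item For quivers with the same number of arrows between any two vertices,
weights are decomposed recursively along paths of partitions, and the main
theorem of \cite{P} is applied.
\item The framed moduli space is reached through the window theorem
\cite{HL,BFK}, together with the magic window theorem of
Halpern-Leistner--Sam \cite{HLS} for a quiver with doubled framing.
\item Other quivers are reached by Kn\"orrer periodicity. Its compatibility with
quasi-BPS categories rests on \cite[Section 3]{PT}.
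\end{enumerate}

Bu--P\u adurariu--Toda \cite{BPT} have since extended Theorem~\ref{intro1}, for
rational $\delta$, to quasi-symmetric stacks with good moduli spaces, and in
particular to all symmetric quivers. Indexing and ordering the summands by a
quadratic norm is due to them. Section~\ref{sec:unframed} is a compact
implementation of that idea for quivers, and we do not claim its strategy as
new. The stack of framed representations is not quasi-symmetric, so their
theorem does not apply to it. The proofs of Theorem~\ref{intro2} known to us
all go through (2).

\subsection{Outline of the proof}
To a highest weight $\chi$ we attach the shortest vector $\xi$ from a fixed
polytope to $\chi+\rho-\delta$. The coordinates of $\xi$ are the slopes
$v_i/\dd_i$. The Koszul complex in the direction $\xi$ gives
Theorem~\ref{intro1}.

The main simplification is that the same computation also replaces part (2).
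Slopes obey a maximum principle, so the unframed decomposition restricts to any
interval of slopes. On the framed stack, the Koszul complex in the direction of
the smallest slope is supported on the unstable locus and pushes slopes to the
right. It is also right orthogonal to the bundles with slopes in
$[\mu,\mu+\alpha)$. Thus, to compare morphisms on the stack with morphisms on
its semistable locus, we may move the slopes of the target into
$[\mu+n,\mu+n+\alpha)$ for $n\gg0$. There the comparison is Serre vanishing.

\subsection{Notations}
We work over $\C$, functors are derived, and $\Hom^*$ denotes morphisms of all
degrees. The subcategory \textit{generated} by a set of objects is the smallest
strictly full triangulated subcategory containing them. A
\textit{semiorthogonal decomposition} is a totally ordered family of
triangulated subcategories which generates, and which has no non-zero morphisms
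from a later member to an earlier one. Its members are closed under direct
summands. Hence all decompositions below are automatically linear over the good
moduli space of $\X(d)$, which is affine.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quivers, weights, and partitions}
Fix a symmetric quiver $Q=(I,E)$ and a non-zero $d=(d^a)\in\mathbb{N}^I$. Put
$V^a=\C^{d^a}$ and
\[V=\bigoplus_{a\in I}V^a,\quad R=\bigoplus_{(a\to b)\in E}\Hom(V^a,V^b),\quad
G=\prod_{a\in I}GL(V^a),\quad \X=\X(d)=R/G.\]
Let $\mathfrak g$ be the Lie algebra of $G$, let $T$ be the diagonal torus, $M$
its weight lattice, and $\mathfrak{S}$ the Weyl group. The weights $\beta^a_j$
of $V$ form a basis of $M$, which we declare orthonormal. For $x\in M_\R$, let
$w(x)$ be the sum of its coordinates. We call $x$ \textit{dominant} if, at each
vertex, its coordinates are non-decreasing in $j$. Let $\rho$ be the half-sum of
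the positive roots, $B$ the Borel subgroup with the \textit{negative} roots, and
$\Gamma_G(\chi)$ the irreducible representation of highest weight $\chi$.

For $\lambda\in M_\R$, the \textit{$\lambda$-weights} of a $T$-representation
$Y$ are the numbers $\langle\lambda,\beta\rangle$, for $\beta$ a weight of $Y$.
We write $Y^\lambda$, $Y^{\lambda\leq0}$, $Y^{\lambda>0}$ for the parts on which
they are zero, non-positive, positive. A \textit{subsum} of $Y$ is the sum of a
subfamily of its weights, listed with multiplicity, and $\det Y\in M$ is the sum
of all of them.

A dominant $\lambda$ defines a parabolic subgroup $G^{\lambda\leq0}\supset B$
with Levi quotient $G^\lambda$. For a $G$-representation $Y$, consider
\[Y^\lambda/G^\lambda\xleftarrow{\ q\ }Y^{\lambda\leq0}/G^{\lambda\leq0}
\xrightarrow{\ p\ }Y/G,\qquad m_\lambda:=p_*q^*.\]

By grouping equal coordinates, a dominant $\xi\in M_\R$ is written uniquely as
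\[\xi=\sum_{i=1}^kv_i\tau_{d_i},\qquad
\frac{v_1}{\dd_1}<\cdots<\frac{v_k}{\dd_k},\]
for a partition $(d_i)_{i=1}^k$ of $d$. Then
$\X^\xi:=R^\xi/G^\xi=\prod_i\X(d_i)$, and $m_\xi$ is the categorical Hall
product. We have $w(\xi)=\sum v_i$ and $|\xi|^2=\sum v_i^2/\dd_i$. For
$\xi,\xi'\in M_\R$, write
\begin{equation}\label{order}
\xi<\xi'\quad\text{if } w(\xi)<w(\xi'),\text{ or if }w(\xi)=w(\xi')
\text{ and }|\xi|>|\xi'|.
\end{equation}
The decompositions below hold for any total order refining \eqref{order}.

\subsection{Polytopes and categories}
Let $\mathscr{A}$ be the multiset of weights of $R$. Since $Q$ is symmetric,
$\mathscr A=-\mathscr A$. The Minkowski sum
\[\bW=\bW(d):=\frac12\sum_{\beta\in\mathscr A}[0,\beta]\]
is stable under $\mathfrak S$ and under $-1$, and $w$ vanishes on it. For
$\lambda\in M_\R$, the maximum of $\langle\lambda,-\rangle$ on $\bW$ is
$h(\lambda):=\frac12\langle\lambda,\det R^{\lambda>0}\rangle$. It is attained
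exactly on the face
\begin{equation}\label{face}
F_\lambda=\frac12\det R^{\lambda>0}+\bW_\lambda,\qquad
\bW_\lambda:=\frac12\sum_{\beta\in\mathscr A,\ \langle\lambda,\beta\rangle=0}
[0,\beta].
\end{equation}

Fix $\delta\in M_\R^{\mathfrak S}$. Following \cite{SVdB,PT}, let
$\mathbb M(d;\delta)\subset D^b(\X)$ be generated by the bundles
$\OO\otimes\Gamma_G(\chi)$ with $\chi+\rho-\delta\in\bW$. For a dominant $\xi$,
write $\delta=\sum\delta_i$ along the partition of $\xi$, and set
\begin{equation}\label{theta}
\theta=\sum_{i=1}^k\theta_i:=\frac12\det R^{\xi>0}-\frac12\det\mathfrak g^{\xi>0},
\qquad
\mathbb M_\xi:=\bigotimes_{i=1}^k\mathbb M(d_i;\theta_i+\delta_i+v_i\tau_{d_i}).
\end{equation}
These are the $\theta_i$ of \cite{PT}, where an antidominant cocharacter takes
the place of $-\xi$. The category $\mathbb M_\xi\subset D^b(\X^\xi)$ is
generated by exterior products of generators. It is zero unless the integrality
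condition of Theorem~\ref{intro1} holds.

We have $\prod_i\bW(d_i)=\bW_\xi$, and the half-sum of the positive roots of
$G^\xi$ is $\rho-\frac12\det\mathfrak g^{\xi>0}$. So the generators of
$\mathbb M_\xi$ are the bundles
\begin{equation}\label{gens}
\OO\otimes\Gamma_{G^\xi}(\chi),\quad\text{for $G^\xi$-dominant $\chi\in M$ with }
\chi+\rho-\delta-\xi\in F_\xi.
\end{equation}

\subsection{Koszul complexes}
We index bundles by the $\mathfrak S$-stable set $\Lambda:=M+\rho-\delta$. For
$x\in\Lambda$, put $\chi_x:=x-\rho+\delta$. Let $\Lambda^+$ be the set of $x$
such that $\chi_x$ is dominant, that is, such that $\langle x,\gamma\rangle>0$
for all positive roots $\gamma$.

Let $Y$ be a $G$-representation. For $x\in\Lambda$, let $\V(x)$ be the
push-forward of the line bundle $\OO\otimes\chi_x$ along $Y/B\to Y/G$. Bott's
theorem \cite[II.5.5]{J} says that
\[\V(sx)\cong\OO\otimes\Gamma_G(\chi_x)[-\ell(s)]\quad
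\text{for }x\in\Lambda^+,\ s\in\mathfrak S,\]
and that $\V(x)=0$ if the orbit of $x$ does not meet $\Lambda^+$.

The bundles $\V(x)$ for $x\in\Lambda^+$ are projective, because $G$ is
reductive, and they generate $D^b(Y/G)$. Indeed, homogenizing a presentation of
a coherent sheaf gives a graded equivariant $\C[Y][z]$-module; take its minimal
free resolution, which is finite, and set $z=1$.

For a dominant $\lambda\in M_\R$ and $x\in\Lambda$, let $\K_\lambda(x)$ be the
push-forward of $\OO\otimes\chi_x$ along $Y^{\lambda\leq0}/B\to Y/G$.
Restriction of functions from $Y$ to $Y^{\lambda\leq0}$ gives a map
\[u\colon\V(x)\to\K_\lambda(x).\]
For $x\in\Lambda^+$, let $\V^\lambda(x):=\OO\otimes\Gamma_{G^\lambda}(\chi_x)$,
a bundle on $Y^\lambda/G^\lambda$. By inducing first from $B$ to
$G^{\lambda\leq0}$, we see that $\K_\lambda(x)=m_\lambda\V^\lambda(x)$. We also
see that $u$ is adjoint to the map $p^*\V(x)\to q^*\V^\lambda(x)$ given by the
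projection of $\Gamma_G(\chi_x)$ onto its top $\lambda$-weight space
$\Gamma_{G^\lambda}(\chi_x)$.

The next lemma is a form of a standard computation, compare \cite{SVdB,SVdB2}.

\begin{lemma}\label{lem:koszul}
Let $\lambda$ be dominant, $x\in\Lambda$, and $x'\in\Lambda^+$.
\begin{itemize}
\item[(a)] The object $\K_\lambda(x)$ is an iterated extension of shifts of the
objects $\V(x-\sigma)$, where $\sigma$ runs through the subsums of
$Y^{\lambda>0}$. Omitting the empty subsum gives the cone of $u$.
\item[(b)] If $\langle\lambda,x'\rangle<\langle\lambda,x\rangle$, then
$\Hom^*(\V(x'),\K_\lambda(x))=0$.
\item[(c)] If $\langle\lambda,x'\rangle=\langle\lambda,x\rangle$ and
$x\in\Lambda^+$, then $g\mapsto m_\lambda(g)\circ u$ is an isomorphism
\[\Hom^*(\V^\lambda(x'),\V^\lambda(x))\xrightarrow{\sim}
\Hom^*(\V(x'),\K_\lambda(x)).\]
\end{itemize}
\end{lemma}

\begin{proof}
The Koszul resolution of $Y^{\lambda\leq0}\subset Y$ has terms
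$\OO_Y\otimes\bigwedge^j(Y/Y^{\lambda\leq0})^\vee$. Filtering these exterior
powers by characters of $B$ gives (a).

Let $\mathfrak n$ be the Lie algebra of the unipotent radical of $B$. By
adjunction, $\Hom^*(\V(x'),\K_\lambda(x))$ is the cohomology of the
Chevalley--Eilenberg complex
\begin{equation}\label{CE}
\Big(\big(\Gamma_G(\chi_{x'})^\vee\otimes\chi_x\big)\otimes
\C[Y^{\lambda\leq0}]\otimes{\textstyle\bigwedge^\bullet}\mathfrak n^\vee\Big)^T.
\end{equation}
The $\lambda$-weights of the first factor are at least
$\langle\lambda,x-x'\rangle$, and those of the other two are non-negative. This
proves (b).

In case (c), only the $\lambda$-weight zero parts of the three factors
contribute. They are $\Gamma_{G^\lambda}(\chi_{x'})^\vee\otimes\chi_x$,
$\C[Y^\lambda]$, and $\bigwedge^\bullet(\mathfrak n^\lambda)^\vee$. So they form
the analogous complex for $Y^\lambda/G^\lambda$, which computes
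$\Hom^*(\V^\lambda(x'),\V^\lambda(x))$. Its inclusion in \eqref{CE} induces
$q^*$ followed by composition with $p^*\V(x')\to q^*\V^\lambda(x')$. Under
adjunction, this is the map in (c).
\end{proof}

\section{The decomposition for unframed quivers}\label{sec:unframed}

In this section we take $Y=R$ and treat the zero potential. We prove a statement
for every interval of slopes, since it will be used in this form for framed
quivers.

\subsection{Slopes of a weight}
For $x\in M_\R$, let $\xi(x)$ be the unique shortest vector in the compact
convex set $x-\bW$. Its coordinates are the \textit{slopes} of $x$. The usual
criterion for the closest point of a convex set reads
\begin{equation}\label{closest}
\xi(x)=\xi\quad\Longleftrightarrow\quad x-\xi\in F_\xi.
\end{equation}
The map $x\mapsto\xi(x)$ commutes with $\mathfrak S$ and with $-1$, and it
preserves $w$. Since $\bW$ is bounded, only finitely many $x\in\Lambda$ have
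$\xi(x)$ in a given bounded set. All inductions below terminate for this reason.

For an interval $J\subset\R$, let $\Lambda^+(J)$ be the set of $x\in\Lambda^+$
with all slopes in $J$. Let $\mathbb D(J)\subset D^b(\X)$ be generated by the
$\V(x)$ for $x\in\Lambda^+(J)$. Thus $\mathbb D(\R)=D^b(\X)$.

\begin{thm}\label{thm:unframed}
For every dominant $\xi$, the functor $m_\xi$ is fully faithful on
$\mathbb M_\xi$. For every interval $J$, there is a semiorthogonal decomposition
\[\mathbb D(J)=\big\langle m_\xi\mathbb M_\xi :
\xi\text{ dominant with all coordinates in }J\big\rangle.\]
\end{thm}

All the combinatorics we need is in the following lemma.

\begin{lemma}\label{lem:convex}
Let $x\in M_\R$ and $\xi=\xi(x)$.
\begin{itemize}
\item[(a)] If $\gamma$ is a root with $\langle\xi,\gamma\rangle>0$, then
$\langle x,\gamma\rangle>0$.
\item[(b)] If $|\xi(x')|\leq|\xi|$, then
$\langle\xi,x'\rangle\leq\langle\xi,x\rangle$, with equality if and only if
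$\xi(x')=\xi$.
\item[(c)] If $\sigma$ is a non-empty subsum of $R^{\xi>0}$, then
$x-\sigma\in\xi+\bW$ and $|\xi(x-\sigma)|<|\xi|$.
\item[(d)] If $x\in y+\bW$, then the slopes of $x$ lie between the smallest and
the largest coordinate of $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $z=x-\xi\in F_\xi$.

(a) The reflection $z-\langle z,\gamma\rangle\gamma$ lies in $\bW$, so its
pairing with $\xi$ is at most $\langle\xi,z\rangle$. Hence
$\langle z,\gamma\rangle\geq0$.

(b) We have
$\langle\xi,x'\rangle\leq h(\xi)+\langle\xi,\xi(x')\rangle
\leq h(\xi)+|\xi|^2=\langle\xi,x\rangle$.
Both inequalities are equalities if $\xi(x')=\xi$, and otherwise the second is
strict.

(c) Pairing each $\beta\in\mathscr A$ with $-\beta$ gives
$\bW=\bW_\xi+\sum_{\langle\xi,\beta\rangle>0}[-\beta/2,\beta/2]$. By
\eqref{face}, the point $z-\sigma$ lies in $\bW$ but not in $F_\xi$. So $\xi$
belongs to $x-\sigma-\bW$, and by \eqref{closest} it is not the shortest vector
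there.

(d) Let $t$ be the largest slope, and let $\lambda$ be the sum of the basis
vectors at which $\xi$ has coordinate $t$. Every $\beta\in\mathscr A$ is a
difference of two basis vectors, so $\langle\lambda,\beta\rangle$, if non-zero,
has the sign of $\langle\xi,\beta\rangle$. Thus $F_\xi\subset F_\lambda$. It
follows that $\langle\lambda,x-y\rangle\leq\langle\lambda,x-\xi\rangle$, that
is, $t|\lambda|^2\leq\langle\lambda,y\rangle$. So some coordinate of $y$ is at
least $t$. For the smallest slope, replace $x,y$ by $-x,-y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unframed}}
By Lemma~\ref{lem:convex}(a), if $x\in\Lambda^+$, then $\xi(x)$ is dominant.
Conversely, if $\xi=\xi(x)$ is dominant and $\chi_x$ is $G^\xi$-dominant, then
$x\in\Lambda^+$ by the same statement. Comparing \eqref{gens} with
\eqref{closest}, we conclude that the generators of $\mathbb M_\xi$ are exactly
the $\V^\xi(x)$ with $x\in\Lambda^+$ and $\xi(x)=\xi$. For such an $x$, put
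$H(x):=m_\xi\V^\xi(x)=\K_\xi(x)$, and form the triangle
\begin{equation}\label{triangle}
C(x)\to\V(x)\xrightarrow{u}H(x).
\end{equation}

\smallskip\noindent\textbf{Step 1.} \textit{Generation.}
Let $x\in\Lambda^+(J)$. By Lemma~\ref{lem:koszul}(a),
Lemma~\ref{lem:convex}(c),(d), and Bott's theorem,
\begin{equation}\label{lower}
C(x)\text{ is generated by the $\V(x')$ with $x'\in\Lambda^+(J)$ and }
|\xi(x')|<|\xi(x)|.
\end{equation}
Hence $H(x)\in\mathbb D(J)$. By induction on $|\xi(x)|$, the objects $H(x)$ for
$x\in\Lambda^+(J)$ generate $\mathbb D(J)$.

\smallskip\noindent\textbf{Step 2.} \textit{Morphisms.}
Let $x,x'\in\Lambda^+$ with $|\xi(x')|\leq|\xi(x)|$. By \eqref{lower},
Lemma~\ref{lem:convex}(b), and Lemma~\ref{lem:koszul}(b), we have
$\Hom^*(C(x'),H(x))=0$. Composition with $u$ is therefore an isomorphism
\[\Hom^*(H(x'),H(x))\xrightarrow{\sim}\Hom^*(\V(x'),H(x)).\]
If $\xi(x')\neq\xi(x)$, the right side vanishes by the same two lemmas. If
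$\xi(x')=\xi(x)=\xi$, then Lemma~\ref{lem:koszul}(c) shows that $m_\xi$ is fully
faithful on the generators of $\mathbb M_\xi$, and so on $\mathbb M_\xi$.
Finally, the scalars $\C^*\subset G$ act trivially on $R$ and with weight
$w(\xi)$ on $m_\xi\mathbb M_\xi$. So summands with different $w(\xi)$ are
orthogonal. \qed

\begin{remark}
The order can be improved, although we will not use this. Write $\xi\preceq y$
if $w(\xi)=w(y)$ and $\sum_j(\xi_j-t)_+\leq\sum_j(y_j-t)_+$ for all $t\in\R$,
where the sums run over the coordinates. This is inclusion of
Harder--Narasimhan polygons. We claim that
$\Hom^*(m_{\xi'}\mathbb M_{\xi'},m_\xi\mathbb M_\xi)=0$ unless $\xi\preceq\xi'$.

Let $\xi=\xi(x)$, and let $\lambda_t$ be the sum of the basis vectors at which
$\xi$ exceeds $t$. As before, $F_\xi\subset F_{\lambda_t}$. Suppose that
$x'\in y+\bW$ satisfies $w(x')=w(x)$ and
$\langle\lambda_t,x'\rangle\geq\langle\lambda_t,x\rangle$ for all $t$. Then
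$\langle\lambda_t,\xi\rangle\leq\langle\lambda_t,y\rangle$ for all $t$, which
gives $\xi\preceq y$. The case $x'=x$ sharpens Lemma~\ref{lem:convex}(d), and is
a known property of minimum norm points of base polytopes, compare \cite{F}. It
shows that $m_{\xi'}\mathbb M_{\xi'}$ lies in the category generated by the
$\V(x')$ with $\xi(x')\preceq\xi'$. If $\Hom^*(\V(x'),H(x))\neq0$, then counting
$\lambda_t$-weights in \eqref{CE} gives
$\langle\lambda_t,x'\rangle\geq\langle\lambda_t,x\rangle$. So
$\xi\preceq\xi(x')\preceq\xi'$.
\end{remark}

\section{The decomposition for framed quivers}\label{sec:framed}

In this section we take $Y=R\oplus V^{\oplus\alpha}$ and write $\X^f=Y/G$. Let
$\pi\colon\X^f\to\X$ be the projection, and let
$\U=\X^{\alpha f}(d)^{\mathrm{ss}}\subset\X^f$ be the locus where the framing
vectors generate the representation. It is the GIT semistable locus for the line
bundle $L=\OO\otimes\det V$, see \cite{K}.

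\subsection{Semiorthogonal decompositions}

\begin{thm}\label{thm:framed}
For every $\mu\in\R$, there is a semiorthogonal decomposition
\[D^b(\U)=\big\langle\mathbb M_\xi :
\xi\text{ dominant with all coordinates in }[\mu,\mu+\alpha)\big\rangle,\]
in which $\mathbb M_\xi$ is embedded by $A\mapsto(\pi^*m_\xi A)|_\U$.
\end{thm}

Let $\mathbb E(J)\subset D^b(\X^f)$ be generated by the $\V(x)$ for
$x\in\Lambda^+(J)$, that is, by $\pi^*\mathbb D(J)$. The theorem reduces to the
following statement.

\begin{prop}\label{prop:window}
The restriction functor $\mathbb E([\mu,\mu+\alpha))\to D^b(\U)$ is an
equivalence.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:framed} assuming
Proposition \ref{prop:window}]
The sheaf $\pi_*\OO$ is the sum of $\OO$ and of bundles on which the scalars act
with negative weights. So, if $A,A'\in D^b(\X)$ have scalar weights $w,w'$, then
\begin{equation}\label{pi}
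\Hom^*(\pi^*A',\pi^*A)=
\begin{cases}0&\text{if }w'>w,\\ \Hom^*(A',A)&\text{if }w'=w.\end{cases}
\end{equation}
Hence $\pi^*$ embeds the summands of $\mathbb D(J)$ from
Theorem~\ref{thm:unframed} as the summands of a semiorthogonal decomposition of
$\mathbb E(J)$. Now take $J=[\mu,\mu+\alpha)$.
\end{proof}

\subsection{Raising the smallest slope}
The complexes in the next lemma generalize the Koszul complex on a projective
space. Similar complexes are used to move between windows in \cite{DS,HLS}.

\begin{lemma}\label{lem:raise}
Let $x\in\Lambda^+$ have smallest slope $t$ and largest slope $t'$. There is an
object $K\in D^b(\X^f)$ such that:
\begin{itemize}
\item[(a)] $K|_\U=0$;
\item[(b)] $\Hom^*(\V(x'),K)=0$ for all $x'\in\Lambda^+((-\infty,t+\alpha))$;
\item[(c)] $\V(x)$ is generated by $K$ and the $\V(x')$ with
$x'\in\Lambda^+([t,\max(t',t+\alpha)])$ and $\xi(x')>\xi(x)$.
\end{itemize}
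\end{lemma}

\begin{proof}
Replace $x$ by the antidominant element of its orbit. This shifts $\V(x)$ and
permutes the slopes, so it does not affect the assertions. Now $\xi=\xi(x)$ is
antidominant. Hence the sum $\lambda\neq0$ of the basis vectors at which $\xi$
has coordinate $t$ is dominant. Set
\[K:=\K_\lambda\big(x+\det Y^{\lambda>0}\big).\]

(a) At a point of $Y^{\lambda\leq0}$, the proper subspace $V^\lambda\subset V$
is a subrepresentation which contains the framing vectors.

(b) We have $\langle\lambda,x\rangle\geq t|\lambda|^2-h(\lambda)$ and
$\langle\lambda,\det Y^{\lambda>0}\rangle=2h(\lambda)+\alpha|\lambda|^2$.
Therefore
\[\langle\lambda,x'\rangle\leq h(\lambda)+\langle\lambda,\xi(x')\rangle
<h(\lambda)+(t+\alpha)|\lambda|^2
\leq\langle\lambda,x+\det Y^{\lambda>0}\rangle,\]
and Lemma~\ref{lem:koszul}(b) applies.

(c) Pass to complementary subsums in Lemma~\ref{lem:koszul}(a). Then $K$ is an
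iterated extension of shifts of the objects $\V(x+\sigma+\sigma')$, where
$\sigma$ is a subsum of $R^{\lambda>0}$ and $\sigma'$ is a subsum of
$(V^{\lambda>0})^{\oplus\alpha}$. The term in which both are empty is $\V(x)$.

Since $R^{\lambda>0}\subset R^{\xi<0}$, the weight $-\sigma$ is a subsum of
$R^{\xi>0}$. So $x+\sigma+\sigma'\in\xi+\sigma'+\bW$ by
Lemma~\ref{lem:convex}(c). Adding $\sigma'$ to $\xi$ changes only the
coordinates equal to $t$, and raises each by at most $\alpha$. By
Lemma~\ref{lem:convex}(d), the slopes of $x+\sigma+\sigma'$ lie in the stated
interval. If $\sigma'$ is non-empty, then $w$ has increased. If $\sigma'$ is
empty and $\sigma$ is not, then $w$ is unchanged and $|\xi(x+\sigma)|<|\xi|$ by
Lemma~\ref{lem:convex}(c). We conclude by Bott's theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:window}}
For $\nu\in\R$, let $J_\nu=[\nu,\nu+\alpha)$. Let
$\mathcal N_\nu\subset D^b(\X^f)$ consist of the objects $K$ with $K|_\U=0$ and
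$\Hom^*(\mathbb E(J_\nu),K)=0$.

\smallskip\noindent\textbf{Step 1.}
\textit{Let $J$ be a half-open interval of length $\alpha$, closed at either
end. If the slopes of $x\in\Lambda^+$ are at least $\nu$ and none lies to the
right of $J$, then $\V(x)$ is generated by $\mathcal N_\nu$ and $\mathbb E(J)$.}

There are finitely many such $x$, and we use descending induction on $\xi(x)$
for the order \eqref{order}. If the smallest slope $t$ lies in $J$, then
$x\in\Lambda^+(J)$. Otherwise $t$ lies to the left of $J$, so $t+\alpha$ does
not lie to its right. Then the induction hypothesis applies to all the $x'$ in
Lemma~\ref{lem:raise}(c). Also $K\in\mathcal N_\nu$, because $t\geq\nu$.

\smallskip\noindent\textbf{Step 2.} \textit{The restriction is fully faithful.}

For a coherent sheaf $\F$ on $\X^f$, the map
\begin{equation}\label{serre}
H^*(\X^f,\F\otimes L^n)\to H^*(\U,\F\otimes L^n)
\end{equation}
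is an isomorphism for $n\gg0$. Indeed,
$N=\bigoplus_{n\geq0}H^0(\X^f,\F\otimes L^n)$ is a module of covariants, so it
is finite over the finitely generated ring $S=\bigoplus_{n\geq0}H^0(\X^f,L^n)$.
The complement of $\U$ is the zero locus of $S_+$. The \v{C}ech complex for
homogeneous generators of $S_+$ identifies the fiber of \eqref{serre} with
$R\Gamma_{S_+}(N)_n$. This is zero for $n\gg0$ by Serre's theorem.

Let $\mathcal C\subset D^b(\X^f)$ be the triangulated subcategory of objects $A$
such that $\Hom^*(A',A)\to\Hom^*(A'|_\U,A|_\U)$ is bijective for all
$A'\in\mathbb E(J_\mu)$. It contains $\mathcal N_\mu$, for which both sides
vanish. Tensoring with $L$ adds $1$ to every slope, so
$\mathbb E(J_{\mu+n})=\mathbb E(J_\mu)\otimes L^n$. As $\Lambda^+(J_\mu)$ is
finite, \eqref{serre} shows that $\mathcal C$ contains $\mathbb E(J_{\mu+n})$
for $n\gg0$. By Step~1 with $\nu=\mu$ and $J=J_{\mu+n}$, it contains
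$\mathbb E(J_\mu)$.

\smallskip\noindent\textbf{Step 3.}
\textit{The restriction is essentially surjective.}

The $\V(x)|_\U$ generate $D^b(\U)$, because coherent sheaves extend to $\X^f$.
For $J$ as in Step~1, the bundle $\V(x)|_\U$ is generated by $\mathbb E(J)|_\U$
if no slope of $x$ lies to the right of $J$. The same holds if no slope lies to
the left of $J$. To see this, apply the previous sentence to $\V(x)^\vee$, $-J$,
and $-\delta$. For the parameter $-\delta$, the bundle $\V(x)^\vee$ is indexed
by a permutation of $-x$, so its slopes are opposite to those of $x$.

Any $x$ satisfies the first condition for $J_{\mu+n}$ with $n\gg0$, and the
elements of $\Lambda^+(J_{\mu+n})$ satisfy the second condition for $J_\mu$. So
$\mathbb E(J_\mu)|_\U$ generates $D^b(\U)$. It is a triangulated subcategory by
Step~2. \qed

\section{Quivers with potential}

It remains to add the potential. This step is formal and well known, see
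\cite[Proposition 2.5]{PT0}. We include an argument for completeness.

\subsection{Matrix factorizations}
Let $f$ be a function on a smooth quotient stack $\Y$. A \textit{factorization}
is a $\mathbb Z/2$-graded quasi-coherent sheaf with an odd endomorphism whose
square is $f$. The category $\MF(\Y,f)$ is the homotopy category of coherent
factorizations modulo totalizations of short exact sequences. It is a full
subcategory of its quasi-coherent version, see \cite{EP,BFK2}.

We take $f=\Tr W$. In the graded case, an extra $\C^*$ rescales the arrows so
that $f$ has weight two, sheaves are equivariant, and differentials have weight
one. All constructions in Sections \ref{sec:prelim}--\ref{sec:framed} are
equivariant for this action. Their results thus hold equivariantly, if each
generator is allowed to be twisted by any character of $\C^*$. We allow such
twists from now on without mention.

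The quasi-BPS category $\mathbb S^\bullet(d;\delta)$ consists of the objects
isomorphic to a factorization whose underlying sheaf is a finite sum of
generators of $\mathbb M(d;\delta)$. The generators \eqref{gens} define in the
same way
\[\mathbb S^\bullet_\xi=\bigotimes_{i=1}^k
\mathbb S^\bullet(d_i;\theta_i+\delta_i+v_i\tau_{d_i})
\subset\MF^\bullet(\X^\xi,\Tr W).\]
For the tensor product notation, see Remark~\ref{rmk:TS}.

\begin{thm}\label{thm:MF}
The functors of Theorems \ref{thm:unframed} and \ref{thm:framed} induce
semiorthogonal decompositions
\begin{align*}
\MF^\bullet(\X,\Tr W)&=\langle\mathbb S^\bullet_\xi:\xi\text{ dominant}\rangle,\\
\MF^\bullet(\U,\Tr W)&=\langle\mathbb S^\bullet_\xi:
\xi\text{ dominant with all coordinates in }[\mu,\mu+\alpha)\rangle.
\end{align*}
\end{thm}

A bounded complex $C$ of factorizations has a totalization $\mathrm{Tot}\,C$ and
an underlying complex of sheaves $C^\sharp$. We use two standard facts relating
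them, compare \cite{S,BDFIK}.

\begin{lemma}\label{lem:MF}
Let $C$, $C'$ be bounded complexes of factorizations on $\Y$.
\begin{itemize}
\item[(a)] There is a convergent spectral sequence from
$\Hom^*(C'^\sharp,C^\sharp)$ to $\Hom^*(\mathrm{Tot}\,C',\mathrm{Tot}\,C)$,
compatible with flat pull-back and proper push-forward.
\item[(b)] Let $\mathcal T$ be a set of vector bundles with no higher
$\mathrm{Ext}$ groups between them. If $C^\sharp$ is generated by $\mathcal T$,
then $\mathrm{Tot}\,C$ is isomorphic to a factorization whose underlying sheaf
is a finite sum of members of $\mathcal T$.
\end{itemize}
\end{lemma}

\begin{proof}
Quasi-coherent sheaves on $\Y$ have bounded injective dimension. After passing
to a bounded resolution, we may assume that the terms of $C^\sharp$ are
injective. Such resolutions compute both morphisms and push-forwards, and (a)
comes from the finite filtration of $\Hom(C',C)$ by cohomological degree.

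For (b), choose a quasi-isomorphism $P\to C^\sharp$ from a bounded complex of
finite sums of members of $\mathcal T$. Let $(K,d_0)$ be its cone. Both $K$ and
the complex $\Hom(P,K)$ are acyclic. Let $D$ be an odd endomorphism of $K$ which
extends the differential of $\mathrm{Tot}\,C$, and which equals $d_0$ plus terms
of cohomological degree $\leq0$. Then $D^2-f$ vanishes on $C^\sharp$ and
commutes with $D$. So its top component $e$, of some degree $n\leq1$, is a cycle
in $\Hom(P[1],K)$. Write $e=d_0g+gd_0$, where $g$ is odd, has degree $n-1$, and
vanishes on $C^\sharp$. Replacing $D$ by $D-g$ lowers $n$. After finitely many
steps, $D^2=f$.

The subfactorizations $K^{\leq j}+D(K^j)$ form a finite filtration of $(K,D)$.
As $d_0$ is exact, its quotients have the form $N\oplus DN$ with
$D\colon N\xrightarrow{\sim}DN$, so they are contractible. Thus $(K,D)\cong0$,
and $\mathrm{Tot}\,C$ is isomorphic to a shift of $(K,D)/\mathrm{Tot}\,C$. The
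underlying sheaf of this quotient is the sum of the terms of $P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:MF}}
Full faithfulness and semiorthogonality follow from Theorems
\ref{thm:unframed} and \ref{thm:framed} by Lemma~\ref{lem:MF}(a). We check
generation.

\smallskip\noindent\textbf{Step 1.}
\textit{Let $\F$ be a factorization on $\X$ whose underlying sheaf
$\OO\otimes U$ is a finite sum of bundles $\V(x)$ with $x\in\Lambda^+(J)$. Then
$\F$ is generated by the $m_\xi\mathbb S^\bullet_\xi$ for $\xi$ with all
coordinates in $J$.}

Let $\xi$ have maximal norm among the $\xi(x)$ which occur. By
Lemma~\ref{lem:convex}(b), the top $\xi$-weight space of $U$ is
$U'=\bigoplus_{\xi(x)=\xi}\Gamma_{G^\xi}(\chi_x)$. Functions on $R^{\xi\leq0}$
have non-negative $\xi$-weights. So the differential of $p^*\F$ does not raise
$\xi$-weights in $U$, and its weight-preserving part has coefficients in
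$\C[R^\xi]$. The projection $U\to U'$ therefore defines a morphism
$p^*\F\to q^*A$, where $A\in\mathbb S^\bullet_\xi$ has underlying sheaf
$\OO\otimes U'$.

On underlying complexes, the adjoint morphism $\F\to m_\xi A$ is the map $u$ of
\eqref{triangle} on each summand with $\xi(x)=\xi$, and it is zero on the other
summands. By \eqref{lower} and Lemma~\ref{lem:MF}(b), its cone is isomorphic to
a factorization of the same kind as $\F$, in which $\xi$ has been replaced by
shorter vectors. The claim follows by induction.

\smallskip\noindent\textbf{Step 2.} \textit{Conclusion.}

By Lemma~\ref{lem:MF}(b), every object of $\MF^\bullet(\X,\Tr W)$ is as in
Step~1, with $J=\R$. By the same lemma and Proposition~\ref{prop:window}, every
object of $\MF^\bullet(\U,\Tr W)$ is isomorphic to a factorization on a finite
sum of bundles $\V(x)|_\U$ with $x\in\Lambda^+(J_\mu)$, and this factorization
extends to $\X^f$. By \eqref{pi}, the extension is filtered according to $w(x)$,
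and the quotients are pull-backs of factorizations as in Step~1, with $J=J_\mu$.
\qed

\begin{remark}\label{rmk:TS}
In \cite[Subsection 2.1]{PT}, tensor products of dg-categories are compared with
$\MF^\bullet(\X^\xi,\Tr W)$ by the Thom--Sebastiani equivalence, which is
understood up to direct summands. Whenever this equivalence applies, it
identifies the tensor product of the quasi-BPS categories with
$\mathbb S^\bullet_\xi$ as defined above. Indeed, apply Theorem~\ref{thm:MF} to
each $\X(d_i)$ with the parameter $\theta_i+\delta_i+v_i\tau_{d_i}$, so that the
quasi-BPS category is the summand indexed by $0$. The product of these summands
is contained in $\mathbb S^\bullet_\xi$. Every other product of summands is
right orthogonal to $\mathbb S^\bullet_\xi$, by the K\"unneth formula and
Lemma~\ref{lem:MF}(a). So the containment is an equality.
\end{remark}

\subsection{A class of quivers with integral weights}
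We end with the form of the decompositions stated in \cite[Subsection 1.3]{PT}.
Put $\mathbb S^\bullet(d)_v:=\mathbb S^\bullet(d;v\tau_d)$.

\begin{cor}\label{cor:even}
Suppose that each vertex of $Q$ has an odd number of loops, and that the number
of arrows from $a$ to $b$ is even for $a\neq b$. Then Theorems \ref{intro1} and
\ref{intro2} hold with summands $\bigotimes_{i=1}^k\mathbb S^\bullet(d_i)_{v_i}$,
where $v_i\in\mathbb Z$.
\end{cor}

\begin{proof}
Take $\delta=0$. The hypothesis gives $R\cong\mathfrak g\oplus R'\oplus R'$ for
a $G$-representation $R'$. So $\theta=\det(R')^{\xi>0}$ is a character of
$G^\xi$, and the integrality condition becomes $v_i\in\mathbb Z$. Tensoring with
$\theta$ identifies $\bigotimes_i\mathbb S^\bullet(d_i)_{v_i}$ with
$\mathbb S^\bullet_\xi$.
\end{proof}

\end{document}
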